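\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[thm]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Approximate Ramsey theory and maximal chains]{Approximate Ramsey theory of block sequences and invariant maximal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which operations can replace the tetris operation and the change of sign in Gowers' $\fin_{\pm k}$ theorem. An equicontinuous set of operations on a compact alphabet satisfies the approximate Ramsey theorem for block sequences if and only if it preserves a maximal chain of closed sets. In that case the theorem has an infinite-dimensional form, with errors tending to zero, which is parametrized by a sequence of perfect sets. For arbitrary operations we give a formula for the optimal error. As applications, we classify the continuous maps, the compact metrizable monoids and the sets of finite-dimensional linear contractions for which Gowers' theorem holds.
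\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem \cite{H} provides, for each finite colouring of the finite subsets of $\omega$, an infinite sequence of successive sets whose finite unions all receive one colour. In its best known extensions the sets carry letters, and an operation may be applied to each term before the union is formed. The operation is substitution for a variable in Carlson's theorem \cite{C}, and the tetris operation in Gowers' $\fin_k$ theorem \cite{G}. If changes of sign are allowed as well, the exact statement fails. Gowers showed that it remains true approximately, and deduced that uniformly continuous functions on the unit sphere of $c_0$ are oscillation stable. Infinite-dimensional versions of these results are due to Milliken \cite{M}, Carlson \cite{C}, Todorcevic \cite{T} and Kawach \cite{JK}. Todorcevic parametrized Milliken's theorem by sequences of perfect sets (see also \cite{Zheng}), and Kawach \cite{JK2} did the same for both of Gowers' theorems.

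Much is known about the operations which admit an exact theorem. Lupini \cite{L} handled the generalized tetris operations of Barto\v{s}ov\'a and Kwiatkowska \cite{BK}. Solecki \cite{S} introduced Ramsey monoids, and Agostini and Colla \cite{AC} classified the finite ones. To our knowledge there has been no comparable theory on the approximate side; the framework of de Rancourt \cite{R}, for instance, yields such Ramsey theorems once an approximate pigeonhole principle is assumed. In \cite[Section 2]{JK2}, Kawach calls for a unified approach to approximate Ramsey theorems, including those which have no exact companion.

The purpose of this paper is to give such an approach for block sequences, together with a necessary and sufficient condition. Let $(Y,d)$ be a metric space. A \emph{word} is a function from a non-empty finite subset of $\omega$ into $Y$, and $\fin_Y$ is the set of all words. We put $d(x,y)=\max_n d(x(n),y(n))$ if $\dom x=\dom y$, and $d(x,y)=\infty$ otherwise. If $\max\dom x<\min\dom y$, we write $x<y$ and $x+y=x\cup y$. Let $\fin_Y^{[\infty]}$ be the set of \emph{block sequences} $x_0<x_1<\cdots$.

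A \emph{set of operations} is any set $M$ of maps $Y\to Y$ which contains the identity. It acts on words by $ax=a\circ x$. The span of a block sequence $X=(x_n)$ is
$$[X]_M=\{a_0x_{n_0}+\dots+a_lx_{n_l} : n_0<\dots<n_l,\ a_i\in M, \text{ and some } a_i \text{ is } \id\},$$
and $[X]_M^{[\infty]}$ is the set of block sequences with terms in $[X]_M$. Given a finite set $V\subseteq Y$ of ``variables'', a \emph{$V$-word} is a word whose range contains $V$. Write $(A)_\varep$ for the set of points at distance at most $\varep$ from some point of $A$. We call $M$ \emph{approximately Ramsey} if for every finite $V\subseteq Y$, every $\varep>0$ and every finite colouring $c$ of $\fin_Y$ there are a colour $r$ and a block sequence $X$ of $V$-words with $[X]_M\subseteq(c^{-1}\{r\})_\varep$.

A \emph{maximal chain in} a compact space is a maximal family $\C$ of non-empty closed subsets which is linearly ordered by inclusion. It is \emph{$M$-invariant} if $a(C)\in\C$ for all $a\in M$ and $C\in\C$.

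\begin{thm}\label{main}
Let $M$ be an equicontinuous set of operations on a compact metric space $Y$. The following are equivalent.
\begin{enumerate}
\item $M$ is approximately Ramsey.
\item There is an $M$-invariant maximal chain in $Y$.
\item Let $V\subseteq Y$ be finite, let $\varep_j>0$ for $j<\omega$, and let $c$ be a finite Souslin measurable colouring of $\fin_Y^{[\infty]}\times(2^\omega)^\omega$. Then there are a block sequence $X$ of $V$-words, non-empty perfect sets $P_i\subseteq 2^\omega$ and a colour $r$ such that for every $(z_j)\in[X]_M^{[\infty]}$ there is $\widetilde Z=(\widetilde z_j)\in\fin_Y^{[\infty]}$ with
$$d(z_j,\widetilde z_j)\le\varep_j \text{ for all } j, \qquad c(\widetilde Z,\xi)=r \text{ for all } \xi\in\prod_{i<\omega}P_i.$$
\end{enumerate}
\end{thm}

Gowers' $c_0$ theorem corresponds to the chain of intervals $[-\rho,\rho]$ in $[-1,1]$. Theorem \ref{optimal} is a quantitative version, which determines the optimal error for an arbitrary set of operations, continuous or not. We use Theorem \ref{main} to obtain three classifications.
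\begin{itemize}
\item A continuous map $T:Y\to Y$ can serve as a tetris operation if and only if every non-empty clopen set $U=T^{-1}(U)$ contains a fixed point.
\item A compact metrizable monoid $M$ is approximately Ramsey if and only if its principal right ideals form a chain and, for each idempotent $e$, the group of units of $eMe$ is trivial or not open. For finite monoids this is the theorem of Agostini and Colla.
\item A set of linear contractions of a finite-dimensional space $E$ can replace the scalars in Gowers' theorem for $c_0(E)$ if and only if it acts by Euclidean similarities on a non-zero invariant subspace.
\end{itemize}
We also prove a parametrized $c_0$ theorem in which the coefficients are isometries of an arbitrary Banach space. It includes Gowers' theorem over the quaternions.

The space of maximal chains was introduced by Uspenskij \cite{U}, and Glasner and Weiss \cite{GW} related it to the dual Ramsey theorem in the case of the Cantor set. Rigid surjections were used to prove finite approximate Ramsey theorems in \cite{BLLM}, and chains of convex sets describe the big Ramsey degrees of $\ell_\infty$ in \cite{BRHK}. We combine these ideas with the idempotents of Carlson, Hindman and Strauss \cite{CHS}. It turns out that the operations need no exact theorem of their own: an invariant chain lets us imitate all of them at once by rigid maps on another alphabet.

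Section 2 collects the facts we need about chains and ultrafilters. Section 3 proves an exact parametrized theorem for rigid maps. In Section 4 we transfer it to metric alphabets, compute the optimal error and prove Theorem \ref{main}. Section 5 contains the applications.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$. A \emph{finite sequence} is a word whose domain has the form $\{1,\dots,l\}$.

\subsection{Chains}

Let $\K(Y)$ be the space of non-empty compact subsets of $Y$. The Hausdorff metrics on $\K(Y)$ and $\K(\K(Y))$ are also denoted by $d$. The \emph{chain of a word} $x$ is
$$\ch(x)=\big\{\{x(m): m\in\dom x,\ m\le n\} : n\in\dom x\big\}\in\K(\K(Y)).$$
It records the order in which the letters first occur. Writing $a\C=\{a(C):C\in\C\}$, we have
\begin{equation}\label{basic}
d(\ch(x),\ch(y))\le d(x,y),\qquad \ch(ax)=a\ch(x),\qquad \ch(x)\subseteq\ch(x+y).
\end{equation}
Taking unions gives $d(\range x,\range y)\le d(\ch(x),\ch(y))$. For words $s,t$ and $\varep\ge0$, write $s\preceq_\varep t$ if every member of $\ch(s)$ is within $\varep$ of a member of $\ch(t)$. Write $s\preceq^*_\varep t$ if in addition $d(\range s,\range t)\le\varep$.

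In the next two lemmas $Y$ is compact. Comparability is a closed relation on $\K(Y)$, so maximal chains are closed. A closed chain contains the intersection, and the closure of the union, of each of its non-empty subfamilies. The first lemma is of a standard kind; compare \cite{U}.

\begin{lem}\label{chains}
\begin{enumerate}[(a)]
\item The limits in $\K(\K(Y))$ of chains of words are exactly the maximal chains in non-empty closed subsets of $Y$.
\item If $\C$ is a maximal chain in $K\subseteq Y$ and $a:Y\to Y$ is continuous, then $a\C$ is a maximal chain in $a(K)$.
\item Let $\C$ be a maximal chain in $Y$ and let $U\ne\emptyset$ be clopen. Then some $y\in U$ is fixed by every map $a$ such that $a\C\subseteq\C$ and $a^{-1}(U)=U$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A limit $\C$ of chains of words is a closed chain; let $K$ be its largest member. Suppose that a non-empty closed set $F\subseteq K$ is comparable with all members of $\C$, but $F\notin\C$. Let $A$ be the largest member contained in $F$, or $\emptyset$ if there is none, and let $B$ be the least member containing $F$. Pick $y\in F\setminus A$ and $y'\in B\setminus F$. Every member of $\C$ either lies in $A$ or contains both $y$ and $y'$. Choose $\delta>0$ so that $y$ and $y'$ are more than $2\delta$ away from each other and from $A$, and choose a word $s$ with $d(\ch(s),\C)<\delta$. The least $H\in\ch(s)$ which meets $(\{y,y'\})_\delta$ meets it in one point. It is within $\delta$ of some $C\in\C$, and $C\not\subseteq A$. So $y,y'\in C$, and $H$ meets $(\{y,y'\})_\delta$ in at least two points, a contradiction.

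Conversely, let $\C$ be a maximal chain in $K$ and let $\delta>0$. Its least member is a singleton $C_1=\{y_1\}$. Given $y_1,\dots,y_i$, let $O_i$ be the union of the open $\delta$-balls around them, and stop if $K\subseteq O_i$. Otherwise let $C_{i+1}$ be the least member of $\C$ not contained in $O_i$, and pick $y_{i+1}\in C_{i+1}\setminus O_i$. The closed set $(C_{i+1}\cap\overline{O_i})\cup\{y_{i+1}\}$ is comparable with all members of $\C$, so it belongs to $\C$ and equals $C_{i+1}$. As the sets $C_i$ increase, $d(C_i,\{y_1,\dots,y_i\})\le\delta$ for all $i$. By compactness the process stops, at some $y_l$. If $C\in\C$ and $i$ is largest with $C_i\subseteq C$, then $\{y_1,\dots,y_i\}\subseteq C\subseteq O_i$. Hence $d(\ch(y_1,\dots,y_l),\C)\le\delta$.

(b) This follows from (a) and (\ref{basic}).

(c) Let $C$ be the least member of $\C$ which meets $U$, and pick $y\in C\cap U$. The closed set $(C\setminus U)\cup\{y\}$ is comparable with all members of $\C$, so it equals $C$. For $a$ as in the statement, $a(C)\cap U=\{a(y)\}$. Since $C$ and $a(C)$ are comparable, $a(y)=y$.
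\end{proof}

\begin{lem}\label{limit}
Let $M$ be a set of continuous operations. Suppose that $\varep_k\to0$, and that $s_k\preceq^*_{\varep_k}t_k$ and $as_k\preceq_{\varep_k}t_k$ for all $k$ and all $a\in M$. Then there is an $M$-invariant maximal chain in a subsequential limit of the sets $\range s_k$.
\end{lem}
\begin{proof}
Pass to a subsequence along which $\ch(s_k)\to\C$ and $\ch(t_k)\to\D$. By Lemma \ref{chains}(a), both are maximal chains in $\lim\range s_k=\lim\range t_k$. The hypothesis gives $a\C\subseteq\D$ for all $a\in M$. In particular $\C\subseteq\D$, and so $\C=\D$.
\end{proof}

\subsection{Ultrafilters and infinite-dimensional Ramsey theory}

For a monoid $W$, the ultrafilters on $W$ form a compact right topological monoid $\beta W$, where
$$A\in\U\mathcal V\iff\{u: u^{-1}A\in\mathcal V\}\in\U,\qquad u^{-1}A=\{w:uw\in A\}.$$
Idempotents are ordered by setting $\U\le\mathcal V$ if $\U\mathcal V=\mathcal V\U=\U$. We use three facts from \cite{HS}. A homomorphism $W\to W'$ extends to a continuous homomorphism $\beta W\to\beta W'$. The intersection of a right ideal and a left ideal of $\beta W$ contains a minimal idempotent. Every two-sided ideal of $W$ belongs to every minimal idempotent.

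The \emph{Souslin measurable} subsets of a topological space form the least algebra which contains the open sets and is closed under the Souslin operation. This class is preserved by continuous preimages. A colouring is Souslin measurable if its colour classes are. We give $\fin_Y^{[\infty]}$ the product topology with $\fin_Y$ discrete. This is finer than the topology coming from $d$, so it admits more colourings. We need the following consequence of the ultra-Ellentuck theorem \cite[Section 7.2]{T}.

\begin{thm}[Todorcevic]\label{ultra}
Let $(\mathcal V_j)_{j<\omega}$ be non-principal ultrafilters on a countable discrete set $D$. For every finite Souslin measurable colouring of $D^\omega$ there is a non-empty tree $\mathcal T\subseteq D^{<\omega}$ whose infinite branches all have the same colour, and such that $\mathcal T_t=\{u\in D:(t,u)\in\mathcal T\}\in\mathcal V_{|t|}$ for all $t\in\mathcal T$.
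\end{thm}

\section{A parametrized Carlson theorem}

A word $w\in\fin_\N$ is \emph{rigid} if each member of $\ch(w)$ is an initial segment of $\N$. Its \emph{rank} is its largest letter. Sums and compositions of rigid words are rigid. If $s$ is a finite sequence of length $N$ and $w$ is rigid of rank $N$, then $\ch(s\circ w)=\ch(s)$. For non-empty finite sets, $F<F'$ means $\max F<\min F'$.

This section proves the following exact theorem. Without the factor $(2^\omega)^\omega$, it is a form of Carlson's theorem on words with several variables \cite{C}.

\begin{thm}\label{exact}
Let $(N_n)$ and $(k_j)$ be sequences in $\N$, and let $c$ be a finite Souslin measurable colouring of $\fin_\N^{[\infty]}\times(2^\omega)^\omega$. There are a block sequence $(w_n)$ with $w_n$ rigid of rank $N_n$, non-empty perfect sets $P_i$ and a colour $r$ such that
$$c\Big(\Big(\sum_{n\in F_j}\sigma_n\circ w_n\Big)_{j<\omega},\ \xi\Big)=r$$
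whenever $\xi\in\prod_iP_i$, $F_0<F_1<\cdots$, each $\sigma_n$ is a rigid sequence of length $N_n$, and for every $j$ the largest rank of $\sigma_n$ for $n\in F_j$ is $k_j$.
\end{thm}

Fix a non-empty set $L$ of constants, and let $W_n$ be the free monoid on $L\cup\{v_1,\dots,v_n\}$. We call its elements \emph{strings}. A string in $W_n$ is \emph{$n$-ordered} if $v_1,\dots,v_n$ all occur in it, with their first occurrences in this order. A \emph{rigid substitution of rank $m$} is a homomorphism $\sigma:W_n\to W_m$ which fixes $L$ pointwise and for which $\sigma(v_1\cdots v_n)$ is $m$-ordered. The next lemma is due to Carlson, Hindman and Strauss \cite{CHS}. We include a proof for the reader's convenience.

\begin{lem}\label{idem}
There are non-principal idempotents $\U_n\in\beta W_n$ such that $\U_0\ge\U_1\ge\cdots$, the $n$-ordered strings form a set in $\U_n$, and $\sigma(\U_n)=\U_m$ for every rigid substitution $\sigma:W_n\to W_m$ of rank $m$.
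\end{lem}
\begin{proof}
Call $\sigma:W_n\to W_{n-1}$ \emph{elementary of index $i$} if it fixes $L\cup\{v_1,\dots,v_{i-1}\}$ pointwise, sends $v_i$ into this set, and sends $v_l$ to $v_{l-1}$ for $l>i$. Every rigid substitution is a composition of elementary ones. For $1\le j\le n$, let $\tau_j:W_{n-1}\to W_n$ replace $v_l$ by $v_{l+1}$ for all $l\ge j$. If $\sigma$ has index $i$, then $\sigma\tau_i=\id$. For $j>i$ we have $\sigma\tau_j=\tau_{j-1}\sigma'$, where $\sigma':W_{n-1}\to W_{n-2}$ is the restriction of $\sigma$, again elementary of index $i$.

We construct minimal idempotents $\U_n\in\beta W_n$ and elements $q^n_0,\dots,q^n_n\in\beta W_n$ such that $q^n_n=\U_n$ and
\begin{enumerate}[(a)]
\item $q^n_j\,\U_n=q^n_j$ for $0\le j\le n$;
\item $q^n_j=\tau_j(q^{n-1}_{j-1})\,q^n_{j-1}$ for $1\le j\le n$;
\item $\sigma(q^n_j)=q^{n-1}_{j-1}$ whenever $\sigma$ is elementary of index at most $j$.
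\end{enumerate}
At the same time we construct elements $\bar q^{\,n}_j$ which satisfy these conditions with all products reversed. Start with any minimal idempotent $\U_0=q^0_0=\bar q^{\,0}_0$.

At step $n\geq1$, put $p_j=\tau_j(q^{n-1}_{j-1})$, so that $p_n=\U_{n-1}$. If $\sigma$ has index $i$, then
\begin{equation}\label{tele}
\sigma(p_jp_{j-1}\cdots p_i)=q^{n-1}_{j-1}\qquad(i\le j\le n).
\end{equation}
For $j=i$ this holds because $\sigma\tau_i=\id$. For $j>i$, condition (c) at the previous step gives $\sigma(p_j)=\tau_{j-1}(q^{n-2}_{j-2})$, and (\ref{tele}) follows from (b) by induction on $j$. Thus $p=p_n\cdots p_1$ and all its elementary images lie in $\U_{n-1}\beta W_n$. Symmetrically, we get $\bar p$ which lies in $\beta W_n\,\U_{n-1}$ together with its elementary images.

Choose a minimal idempotent $\U_n\in p\,\beta W_n\cap\beta W_n\,\bar p$. Then $\U_n\le\U_{n-1}$. For elementary $\sigma$, the idempotent $\sigma(\U_n)\in\beta W_{n-1}$ is also below $\U_{n-1}$, so it equals $\U_{n-1}$ by minimality. Write $\U_n=pq$, where we may assume $q=q\,\U_n$, and set $q^n_j=p_j\cdots p_1q$. Conditions (a) and (b) are clear. For (c), let $\sigma$ have index $i$ and put $\pi=\sigma(q^n_{i-1})$. By (\ref{tele}), $\sigma(q^n_j)=q^{n-1}_{j-1}\pi$ for $j\ge i$. The case $j=n$ says that $\U_{n-1}\pi=\U_{n-1}$, so (a) gives $q^{n-1}_{j-1}\pi=q^{n-1}_{j-1}\U_{n-1}\pi=q^{n-1}_{j-1}$. The elements $\bar q^{\,n}_j$ are obtained symmetrically.

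The strings of length at least $l$ form a two-sided ideal, so $\U_n$ is non-principal. The strings containing $v_m$ form a two-sided ideal of $W_m$, which therefore belongs to $\U_m$. Hence $\U_n=\U_0\U_1\cdots\U_n$ contains the set of $n$-ordered strings.
\end{proof}

We code perfect sets by constants, as in \cite[Theorem 5.45]{T} and \cite{JK2}. One extra variable in each string is reserved for this purpose.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $L_n=\{\lambda\in2^\omega:\lambda(i)=0\text{ for }i>n\}$ and $L=\bigcup_nL_n$, and let $0\in L_0$ be the zero sequence. Let $D$ be the set of strings in $\bigcup_nW_n$ which contain a variable. For $(u_j)\in D^\omega$, consider the infinite string $u=u_0u_1\cdots$. Define $z_j\in\fin_\N$ by putting $z_j(m)=l$ when position $m$ lies in the factor $u_j$ and carries $v_l$. Define $\xi\in(2^\omega)^\omega$ by $\xi_i(m)=u(m)(i)$ if $u(m)\in L$, and $\xi_i(m)=0$ otherwise. The map $\Phi:(u_j)\mapsto((z_j),\xi)$ is continuous. Theorem \ref{ultra} with $\mathcal V_j=\U_{k_j}$ gives a tree $\mathcal T$ on whose branches $c\circ\Phi$ has a constant value $r$.

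Let $t\in\mathcal T$ and $k=k_{|t|}$. Call a string $u$ \emph{$t$-good} if $u^{-1}\mathcal T_t\in\U_k$. Call it \emph{$t$-complete} if $u\in\mathcal T_t$ and $u^{-1}\mathcal T_t\in\U_m$ for all $m\le k$. The empty string is $t$-good. Since $\U_m\U_{m'}=\U_{\max(m,m')}$, the following hold for $m\le k$:
\begin{enumerate}[(i)]
\item if $u$ is $t$-good, then $\{w:uw\text{ is $t$-good}\}\in\U_m$;
\item if $u$ is $t$-good, then $\{w:uw\text{ is $t$-complete}\}\in\U_k$;
\item if $u$ is $t$-complete, then $\{w:uw\text{ is $t$-complete}\}\in\U_m$.
\end{enumerate}

Let $\Sigma_n$ be the finite set of rigid substitutions on $W_{N_n+1}$ which send each variable to a variable or into $L_n$. We choose $(N_n+1)$-ordered strings $y_n$ recursively. Let $Q_n$ be the finite set of products $\prod_{a\le l<b}\pi_l(y_l)$, where $a\le b\le n$ and $\pi_l\in\Sigma_l$; this includes the empty string. Consider the finitely many instances of (i)--(iii) in which $u\in Q_n$ and $t\in\mathcal T$ is a sequence of at most $n$ elements of $Q_n$. Choose $y_n$ so that, whenever $\pi\in\Sigma_n$ has rank $m$, the string $\pi(y_n)$ lies in every set which one of these instances places in $\U_m$. This is possible because $\pi(\U_{N_n+1})=\U_m$.

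In the infinite string $y_0y_1\cdots$, let $w_n\in\fin_\N$ record the positions and indices of the variables $v_1,\dots,v_{N_n}$ in the factor $y_n$. Then $w_n$ is rigid of rank $N_n$. Let $E_n\ne\emptyset$ be the set of positions of $v_{N_n+1}$ in that factor.

Now take $(F_j)$ and $(\sigma_n)$ as in the statement, and let $\vec\lambda=(\lambda_n)\in\prod_nL_n$. Define $\pi_n\in\Sigma_n$ as follows. It sends $v_{N_n+1}$ to $\lambda_n$. For $l\le N_n$, it sends $v_l$ to $v_{\sigma_n(l)}$ if $n\in\bigcup_jF_j$, and to $0$ otherwise. Put
$$u_j=\prod_{\max F_{j-1}<n\le\max F_j}\pi_n(y_n),$$
where $\max F_{-1}=-1$. Suppose that $t=(u_0,\dots,u_{j-1})\in\mathcal T$. By the choice of the $y_n$, the partial products of $u_j$ are $t$-good until the first substitution of rank $k_j$ is used, and $t$-complete from then on. Hence $u_j\in\mathcal T_t$, and so $(u_j)$ is a branch of $\mathcal T$.

The first coordinate of $\Phi((u_j))$ is $(\sum_{n\in F_j}\sigma_n\circ w_n)_j$. The second is a point $\xi(\vec\lambda)$ which depends only on $\vec\lambda$: its $i$th coordinate equals $\lambda_n(i)$ on $E_n$, and is independent of $\vec\lambda$ outside $\bigcup_nE_n$. The bits $\lambda_n(i)$ with $n\ge i$ can be chosen freely, and the others vanish. Therefore the set of all points $\xi(\vec\lambda)$ is a product $\prod_iP_i$ of non-empty perfect sets.
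\end{proof}

\section{An approximate Ramsey theorem for arbitrary operations}

All the positive results of this paper come from the following theorem. It assumes neither compactness nor continuity, and the block sequence is chosen before the operations.

\begin{thm}\label{master}
Let $Y$ be a metric space, let $(s_n)$ and $(t_j)$ be sequences of words, and let $c$ be a finite Souslin measurable colouring of $\fin_Y^{[\infty]}\times(2^\omega)^\omega$. There are a block sequence $(x_n)$ with $\ch(x_n)=\ch(s_n)$, non-empty perfect sets $P_i$ and a colour $r$ with the following property.

Let $F_0<F_1<\cdots$, let $\varep_j\ge0$, and let $a_n:Y\to Y$ be maps. Suppose that, for each $j$, we have $a_ns_n\preceq_{\varep_j}t_j$ for all $n\in F_j$ and $a_ns_n\preceq^*_{\varep_j}t_j$ for some $n\in F_j$. Then there is a block sequence $\widetilde Z=(\widetilde z_j)$ such that
$$\ch(\widetilde z_j)=\ch(t_j),\qquad d\Big(\sum_{n\in F_j}a_nx_n,\ \widetilde z_j\Big)\le\varep_j,\qquad c(\widetilde Z,\xi)=r$$
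for all $j$ and all $\xi\in\prod_iP_i$.
\end{thm}

The relation $\preceq_\varep$ compares only sets of letters. The key point is that, after enough repetition, it yields a comparison position by position. The same repetition works for all operations.

\begin{lem}\label{match}
For every word $s$ and every $k\in\N$ there is a finite sequence $\widehat s$ with $\ch(\widehat s)=\ch(s)$ and the following property. Let $a:Y\to Y$, let $t$ be a finite sequence of length $k'\le k$, and suppose that $as\preceq_\varep t$. Then there is a rigid $\sigma:\dom\widehat s\to\{1,\dots,k'\}$ with $d(a\widehat s,t\circ\sigma)\le\varep$. If $as\preceq^*_\varep t$, then $\sigma$ can be taken of rank $k'$.
\end{lem}
\begin{proof}
We may assume that $s$ is a finite sequence, of length $l$. Let $\widehat s$ consist of $l$ stages, where stage $i$ is the sequence $s(1),\dots,s(i)$ repeated $k$ times. Clearly $\ch(\widehat s)=\ch(s)$.

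Put $b=as$, $K_i=\{b(1),\dots,b(i)\}$ and $H_m=\{t(1),\dots,t(m)\}$, with $K_0=H_0=\emptyset$. Let $m_i\le k'$ be largest such that $H_{m_i}\subseteq(K_i)_\varep$, so that $0=m_0\le m_1\le\dots\le m_l$. For $i\geq1$, the set $K_i$ is within $\varep$ of some $H_m$, and necessarily $m\le m_i$. Hence
\begin{equation}\label{cover}
K_i\subseteq(H_{m_i})_\varep.
\end{equation}

Define $\sigma$ by reading $a\widehat s$ from left to right, with a counter $m$ which starts at $0$. Let $y$ be the current letter. If $m<k'$ and $d(y,t(m+1))\le\varep$, assign the value $m+1$ and increase the counter by one. Otherwise assign any $m'\le m$ with $d(y,t(m'))\le\varep$. We show by induction on $i$ that this is always possible during stage $i$, and that the stage ends with the counter at $m_i$.

During stage $i$ the counter stays between $m_{i-1}$ and $m_i$. By (\ref{cover}), letters in $K_{i-1}$ can always be assigned a value, and so can $b(i)$ if $m_i=m_{i-1}$. If $m_i>m_{i-1}$, then $t(m_{i-1}+1)$ lies in $(K_i)_\varep\setminus(K_{i-1})_\varep$, so it is within $\varep$ of $b(i)$. As $m_{i-1}+1\le m+1$, the letter $b(i)$ can again be assigned a value. Each pass through $b(1),\dots,b(i)$ increases the counter unless it is already $m_i$, so $k$ passes suffice.

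The resulting $\sigma$ is rigid of rank $m_l$. If $as\preceq^*_\varep t$, then $m_l=k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
We may assume that $t_j$ is a finite sequence, of length $k_j$. Apply Lemma \ref{match} to $s_n$ and $\max_{j\le n}k_j$, and let $N_n$ be the length of $\widehat s_n$. Extend each $t_j$ arbitrarily to a map $t_j':\N\to Y$, and colour $\fin_\N^{[\infty]}\times(2^\omega)^\omega$ by
$$((z_j),\xi)\mapsto c\big((t_j'\circ z_j),\xi\big).$$
This colouring is Souslin measurable. Take $(w_n)$, $(P_i)$ and $r$ from Theorem \ref{exact}, and put $x_n=\widehat s_n\circ w_n$. Then $\ch(x_n)=\ch(s_n)$.

Let $(F_j)$, $(\varep_j)$ and $(a_n)$ be given. If $n\in F_j$, then $j\le n$, so Lemma \ref{match} provides a rigid $\sigma_n$ of rank at most $k_j$ with $d(a_n\widehat s_n,t_j\circ\sigma_n)\le\varep_j$. For some $n\in F_j$ the rank is $k_j$. Thus $z_j=\sum_{n\in F_j}\sigma_n\circ w_n$ is rigid of rank $k_j$, and the words $\widetilde z_j=t_j\circ z_j$ are as required.
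\end{proof}

For example, let $Y=\{0,\pm1,\dots,\pm k\}$, let $T$ move each non-zero integer one step towards $0$, and let all $s_n$ and $t_j$ equal $s=(0,1,-1,\dots,k,-k)$. Then $\pm T^is\preceq_1s$ for all $i$, and $\pm s\preceq^*_1s$. Extending words by zero, we recover the parametrized $\fin_{\pm k}$ theorem of \cite{JK2}, with the same error $1$. The choice $s=(0,1,\dots,k)$ and $\varep_j=0$ gives the parametrized $\fin_k$ theorem of \cite{JK2}, and allows the generalized tetris operations of \cite{L} as well.

We next show that Theorem \ref{master} gives the best possible error. For a set of operations $M$ and a finite set $V\subseteq Y$, let $\theta(M,V)$ be the infimum of all $\varep\ge0$ for which there are a $V$-word $s$ and a word $t$ such that
$$s\preceq^*_\varep t\qquad\text{and}\qquad as\preceq_\varep t\ \text{ for all } a\in M.$$

\begin{thm}\label{optimal}
Let $M$ be any set of operations on a totally bounded metric space $Y$, and let $V\subseteq Y$ be finite.
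\begin{enumerate}[(a)]
\item If $\varep>\theta(M,V)$, then statement (3) of Theorem \ref{main} holds for this $V$ and the constant sequence $\varep_j=\varep$.
\item If $0\le\varep<\theta(M,V)$, then there is a finite colouring $c$ of $\fin_Y$ such that, for all $V$-words $x<y$ and all colours $r$,
$$\{x\}\cup\{ax+y:a\in M\}\not\subseteq(c^{-1}\{r\})_\varep.$$
\end{enumerate}
\end{thm}
\begin{proof}
For (a), take $s$ and $t$ from the definition of $\theta$ and apply Theorem \ref{master} with $s_n=s$ and $t_j=t$.

For (b), choose $\delta>0$ with $\varep+\delta<\theta(M,V)$. The space $\K(\K(Y))$ is totally bounded, so it has a finite partition into cells of diameter at most $\delta$. Colour each word by the cell of its chain. Suppose that the inclusion holds for some $x,y,r$, and take any word $t$ of colour $r$. By (\ref{basic}), the chains of $x$ and of all the words $ax+y$ are within $\varep+\delta$ of $\ch(t)$. Since $\ch(ax)\subseteq\ch(ax+y)$, we get $x\preceq^*_{\varep+\delta}t$ and $ax\preceq_{\varep+\delta}t$ for all $a\in M$. This contradicts the choice of $\delta$.
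\end{proof}

Thus the statement about two words and the parametrized infinite-dimensional statement have the same critical error.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. By Theorem \ref{optimal}(b), $\theta(M,V)=0$ for every finite $V$. Apply this to a $1/k$-dense set $V$ for each $k$, and use Lemma \ref{limit}.

$(2)\Rightarrow(3)$. Let $\C$ be an invariant maximal chain in $Y$. We may assume that $(\varep_j)$ is decreasing. By Lemma \ref{chains}(a), for each $\delta>0$ there is a word $s$ with $d(\ch(s),\C)\le\delta$. Appending the letters of $V$ to $s$ preserves this inequality, since $Y\in\C$. By equicontinuity, we can therefore choose $V$-words $s_n$ with
$$d(\ch(as_n),a\C)\le\varep_n/2\qquad\text{for all }a\in M.$$
Since $a\C\subseteq\C$, for $n\ge j$ we have $as_n\preceq_{\varep_j}s_j$ and $s_n\preceq^*_{\varep_j}s_j$. Apply Theorem \ref{master} with $t_j=s_j$, noting that $n\in F_j$ implies $n\geq j$.

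$(3)\Rightarrow(1)$. Colour a pair $((z_j),\xi)$ by the colour of $z_0$.
\end{proof}

\section{Applications}

\subsection{Tetris operations}

We begin with a single map. A chain which is invariant under $T$ is invariant under its powers, so the next theorem also holds with $\{\id,T,\dots,T^k\}$ in place of $\{\id,T\}$.

\begin{thm}\label{single}
Let $T$ be a continuous self-map of a compact metric space $Y$. Then $\{\id,T\}$ is approximately Ramsey if and only if every non-empty clopen set $U$ with $T^{-1}(U)=U$ contains a fixed point of $T$.
\end{thm}
\begin{proof}
Necessity follows from Theorem \ref{main} and Lemma \ref{chains}(c). For sufficiency we construct an invariant maximal chain.

Suppose first that $T$ is onto. Given $\varep>0$, cover $Y$ by finitely many non-empty closed sets $P$ such that $P$ and $T(P)$ have diameter at most $\varep$. Form a directed graph on these sets, with an edge $P\to Q$ when $T(P)\cap Q\ne\emptyset$. Every vertex has an outgoing edge and an incoming edge. Two intersecting sets have a common out-neighbour. Hence the union $U$ of any connected component of the underlying undirected graph is clopen and satisfies $T^{-1}(U)=U$. It contains a fixed point, so the component contains a loop.

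Call a sequence of edges $(P_i\to Q_i)_{1\le i\le l}$ \emph{balanced} if $(P_i)$ and $(Q_i)$ contain the same vertices, with first occurrences in the same order. Take a balanced sequence whose set $A$ of vertices is maximal. If $A$ missed a component, we could append a loop. Suppose that there is an edge $R_0\to R_1$ with $R_0\in A$ and $R_1\notin A$. Continue it to a path $R_0\to R_1\to\dots\to R_{m+1}$, stopping as soon as $R_{m+1}\in A\cup\{R_1,\dots,R_m\}$. Appending these edges adds $R_1,\dots,R_m$, in this order, on both sides, which contradicts maximality. An edge entering $A$ from outside is excluded in the same way, by following edges backwards. So $A$ contains every vertex.

Choose points $y_P\in P$, and put $s=(y_{P_i})_i$ and $t=(y_{Q_i})_i$. Then $\ch(s)=\ch(t)$, $d(Ts,t)\le2\varep$, and the range of $s$ is $\varep$-dense. Letting $\varep\to0$, Lemma \ref{limit} gives an invariant maximal chain in $Y$.

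In general, $T$ maps $Y_\infty=\bigcap_nT^n(Y)$ onto itself, and we check that the hypothesis passes to $Y_\infty$. Let $Y_\infty=U\cup U'$ be a partition into closed sets with $U\ne\emptyset$, $T(U)\subseteq U$ and $T(U')\subseteq U'$. Choose disjoint open sets $O\supseteq U$ and $O'\supseteq U'$ with $T(O)\cap O'=T(O')\cap O=\emptyset$, and choose $n$ with $T^n(Y)\subseteq O\cup O'$. Then $T^{-n}(O)$ is non-empty, clopen and equal to its own preimage. It contains a fixed point, which lies in $O\cap Y_\infty=U$.

So there is an invariant maximal chain $\C_\infty$ in $Y_\infty$. Let $\D$ be a maximal chain in $Y$ which contains $T(Y)$, and put
$$\C=\C_\infty\cup\{T^n(D):n<\omega,\ D\in\D,\ D\supseteq T(Y)\}.$$
This is an invariant chain. Let $F$ be a non-empty closed set comparable with all its members. If $F\subseteq Y_\infty$, then $F\in\C_\infty$. Otherwise $T^{n+1}(Y)\subsetneq F\subseteq T^n(Y)$ for some $n$, and $F$ is comparable with all members of $T^n\D$. By Lemma \ref{chains}(b), $F=T^n(D)$ for some $D\in\D$, and necessarily $D\supseteq T(Y)$. Thus $\C$ is maximal.
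\end{proof}

For connected $Y$, the condition just says that $T$ has a fixed point. By Schauder's theorem, every continuous self-map of a compact convex subset of a Banach space can therefore serve as a tetris operation.

\subsection{Compact monoids}

Let $M$ be a compact metrizable monoid, with jointly continuous multiplication. Its left translations form an equicontinuous set of operations on $Y=M$. It is enough here to test the approximate Ramsey property on $V=\{1\}$, which corresponds to the convention of \cite{AC,S}. Indeed, Theorem \ref{optimal}(b) and Lemma \ref{limit} then give an invariant maximal chain in a closed set which contains $1$. This set is invariant, so it is $M$.

\begin{thm}\label{monoid}
A compact metrizable monoid $M$ is approximately Ramsey if and only if
\begin{enumerate}[(i)]
\item the ideals $aM$, $a\in M$, are linearly ordered by inclusion, and
\item for every idempotent $e$, the group of units $H_e$ of the monoid $eMe$ is either trivial or not open in $eMe$.
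\end{enumerate}
\end{thm}
\begin{proof}
An invariant maximal chain contains every $aM$, so (i) is necessary. We assume (i) from now on. Put $R_a=\{b:bM=aM\}$, which is closed, and $I_a=aM\setminus R_a$, which is empty or a right ideal. The closure of the positive powers of any $m\in M$ contains an idempotent $h$, and $h\in mM$. This gives the usual stability property of compact monoids:
\begin{equation}\label{stable}
a=sam\implies a\in amM.
\end{equation}
Indeed, $a=s^nam^n$ for all $n$. Passing to a limit gives $a=s'ah$ for some $s'$, and so $a=ah$.

\begin{claim}\label{cl1}
For each idempotent $e$ we have $R_e=\{m\in eM:me\in H_e\}$. Hence $H_e$ is open in $eMe$ if and only if $I_e$ is closed. If $H_e$ is trivial, then $rm=m$ for all $r\in R_e$ and $m\in eM$.
\end{claim}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $r\in R_e$, choose $r'$ with $rr'=e$, and put $f=r'r$, so that $rf=r$. By (i), either $f\in eM$ or $e=fm$ for some $m$. In the second case $f=r'er=r'f(mr)$, and (\ref{stable}) again gives $f\in eM$. So $g=fr'e$ lies in $eMe$, and $(re)g=e$. Applying (\ref{stable}) to $e=(re)eg$ shows that $g$ also has a right inverse in $eMe$. Thus $re\in H_e$. The remaining assertions follow, since $H_e=R_e\cap eMe$ and $m\mapsto me$ is continuous.
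\end{proof}

\begin{claim}\label{cl2}
For each $a$ there is an idempotent $e=e(a)$ such that $ae=a$ and, for all $m$, we have $am\in R_a$ if and only if $e\in mM$. Consequently $aR_e=R_a$ and $aI_e=I_a$, and $I_a$ is closed if and only if $I_e$ is closed.
\end{claim}
\begin{proof}
By (i) and compactness, the closed set $\{m:am\in R_a\}$ has an element $m_0$ for which $m_0M$ is least. Write $a=am_0m'$, and let $e$ be an idempotent in the closure of the positive powers of $m_0m'$. Then $ae=a$ and $e\in m_0M$, which gives the equivalence. It follows that $aR_e\subseteq R_a$ and $aI_e\subseteq I_a$. These are equalities because $aeM=aM$. The last assertion follows since $m\mapsto am$ is a continuous map on the compact set $eM$.
\end{proof}

Suppose that $\C$ is an invariant maximal chain and that $H_e$ is open in $eMe$. Then $R_e$ is clopen in $eM$, and the members of $\C$ inside $eM$ form a maximal chain in $eM$. Left translation by any $g\in H_e$ permutes $eM$ and preserves both $R_e$ and $I_e$. By Lemma \ref{chains}(c), some $y\in R_e$ satisfies $gy=y$ for all $g\in H_e$. Since $e\in yM$, we get $g=ge=e$. So (ii) is necessary.

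Conversely, assume (ii). For each idempotent $e$ with $I_e$ closed, choose a maximal chain $\D_e$ in $eM$ which depends only on the set $eM$ and contains $I_e$ if $I_e\ne\emptyset$. When $I_a$ is closed, put
$$\C_a=\{aD:D\in\D_e,\ D\cap R_e\ne\emptyset\},\qquad\text{where } e=e(a).$$
The members of $\C_a$ lie between $I_a$ and $aM$. Moreover, $\C_a$ depends only on $aM$. To see this, write $b\in R_a$ as $ar$ with $r\in R_e$. By (ii) and Claim \ref{cl1}, $bm=am$ for all $m\in eM$. In particular $be\in R_b$ and $bI_e=I_b$. Hence $e(b)\in R_e$, and $\C_b=\C_a$. It follows that
$$\C=\{aM:a\in M\}\cup\bigcup\{\C_a:I_a\text{ is closed}\}$$
is a chain.

To check invariance, let $aD\in\C_a$, $e=e(a)$ and $b\in M$. Since $bae=ba$, the idempotent $f=e(ba)$ lies in $eM$. If $f\in R_e$, then $I_{ba}$ is closed and $baD\in\C_{ba}$. If $f\in I_e$, then $fM\subseteq D$ and $baD=baM$.

To check maximality, let $F$ be a non-empty closed set comparable with all members of $\C$. By (i) and compactness, there is $a\in F$ with $F\subseteq aM$. For $b\in I_a$ we have $F\not\subseteq bM$, so $I_a\subseteq F$. If $I_a$ is not closed, then its closure is a right ideal which meets $R_a$, and so $F=aM$. If $I_a$ is closed, then $F$ is comparable with all members of $a\D_{e(a)}$, which is a maximal chain in $aM$ by Lemma \ref{chains}(b). As $a\in F$, this gives $F\in\C_a$.
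\end{proof}

For finite $M$, condition (ii) says that $M$ has no non-trivial subgroup, and we recover the classification in \cite{AC}. If $M$ is connected and has a zero, then (ii) is automatic: an open $H_e$ is clopen, so it is all of $eMe$ and contains the zero. Hence the unit balls of the reals, the complex numbers and the quaternions are approximately Ramsey. So is the cone $([0,1]\times G)/(\{0\}\times G)$ over any compact metrizable group $G$. The multiplicative monoid of $p$-adic integers satisfies (i) but not (ii).

\subsection{Gowers' $c_0$ theorem with operator coefficients}

Let $E\ne\{0\}$ be a real Banach space. Operators on $E$ act coordinatewise on $c_0(E)$, and a word over $E$ becomes a vector of $c_0(E)$ when it is extended by zero. Let $M$ be a set of linear contractions of $E$ containing the identity. For a normalized block sequence $X$ of finitely supported vectors, the span $[X]_M$ is defined as before and lies in the unit sphere $S_{c_0(E)}$. Call $M$ \emph{oscillation stable} if for every finite colouring $c$ of $S_{c_0(E)}$ and every $\varep>0$ there are such an $X$ and a colour $r$ with $[X]_M\subseteq(c^{-1}\{r\})_\varep$.

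We shall use the following chains. If $K\subseteq E$ is compact and star-shaped about $0$, then $\{\rho K:0\le\rho\le1\}$ is a maximal chain in $K$. Indeed, let $F$ be a non-empty closed subset of $K$ comparable with all these sets, and let $\rho_0$ be least with $F\subseteq\rho_0K$. Then $F$ contains $\rho K$ for every $\rho<\rho_0$, and so $F=\rho_0K$.

\begin{thm}\label{operators}
Suppose that $E$ is finite-dimensional. Then $M$ is oscillation stable if and only if there is a non-zero $M$-invariant subspace with a Euclidean norm in which every element of $M$ acts as a scalar multiple of an isometry.
\end{thm}
\begin{proof}
Given such a subspace, let $Y$ be a Euclidean ball in it, centred at $0$, on which the norm of $E$ has maximum $1$. The scalars have modulus at most $1$, since the powers of a contraction are bounded. So $\{\rho Y:0\le\rho\le1\}$ is an $M$-invariant maximal chain. Apply Theorem \ref{main}, taking for $V$ a point of $Y$ of norm $1$, and colouring each non-zero word by the colour of its normalization. Normalizing at most doubles the error.

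Conversely, suppose that $M$ is oscillation stable, and let $Y$ be the unit ball of $E$. For a finitely supported unit vector $x$, let $x^\circ$ be the sequence $(0,x(0),\dots,x(l))$, where $l$ is the last point of the support. The map $x\mapsto\ch(x^\circ)$ is $1$-Lipschitz, so it extends to a $1$-Lipschitz map $\gamma:S_{c_0(E)}\to\K(\K(Y))$. Colour $x$ by the cell of $\gamma(x)$ in a finite partition into sets of diameter at most $\varep$, and take $X=(x_n)$ for this colouring and this $\varep$. For $a\in M$ we have $\ch(ax_0^\circ)\subseteq\gamma(ax_0+x_1)$, and the latter is within $3\varep$ of $\gamma(x_0)$. So $ax_0^\circ\preceq_{3\varep}x_0^\circ$. By Lemma \ref{limit}, there is an $M$-invariant chain $\C$ whose largest member contains a unit vector.

Let $F$ be the least non-zero subspace spanned by a member of $\C$. Let $\mathcal B$ consist of the absolutely convex hulls of the members of $\C$ which span $F$. This is a chain of convex bodies in $F$, so its members are determined by their volumes. If $C\in\C$ spans $F$ and $a\in M$, then $a(C)\in\C$ spans either $\{0\}$ or $F$. Hence $a|_F$ is zero or belongs to $GL(F)$. Let $M'$ be the set of restrictions of the second kind; each of them maps $\mathcal B$ into itself.

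Let $N$ be the compact group of all $g\in GL(F)$ such that $gB=B$ for every $B\in\mathcal B$. For $a\in M'$ we have $a^{-1}Na\subseteq N$. For $a,b\in M'$ and $B\in\mathcal B$, the bodies $abB$ and $baB$ have the same volume, so they coincide. Thus $ab\in baN$.

Identify $F$ with $\R^n$, and let $Q$ be the space of symmetric matrices $q$ with $gqg^\top=q$ for all $g\in N$. By averaging, $Q$ contains a positive definite matrix. By the previous paragraph, the maps $q\mapsto aqa^\top$ for $a\in M'$ preserve $Q$ and commute on it. Let $Q_0\subseteq Q$ be minimal among the invariant subspaces which contain a non-zero positive semidefinite matrix. Apply Brouwer's theorem to the positive semidefinite matrices of trace $1$ in $Q_0$. It shows that each of our maps has a positive semidefinite eigenvector in $Q_0$, with a positive eigenvalue $\lambda_a^2$. The corresponding eigenspace in $Q_0$ is invariant under all the maps, so it is $Q_0$.

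We obtain a positive semidefinite $q\ne0$ with $aqa^\top=\lambda_a^2q$ for all $a\in M'$. Let $\mathcal E$ be the image of the Euclidean unit ball under $q^{1/2}$. Then $a\mathcal E=\lambda_a\mathcal E$ for all $a\in M'$. The span of the ellipsoid $\mathcal E$, with $\mathcal E$ as unit ball, is the required subspace.
\end{proof}

Finally, we use Theorem \ref{master} for an alphabet which is not compact. No assumption is made on the group generated by the isometries below.

\begin{thm}\label{c0}
Let $G$ be a norm-compact set of surjective linear isometries of a Banach space $E\ne\{0\}$. Let $f_\xi:S_{c_0(E)}\to\R$, for $\xi\in(2^\omega)^\omega$, be uniformly bounded and uniformly equicontinuous, and suppose that $\xi\mapsto f_\xi(x)$ is Souslin measurable for each $x$. Then for every $\varep>0$ there are a normalized block sequence $(x_n)$, non-empty perfect sets $P_i$ and an interval of length $\varep$ which contains
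$$f_\xi(\lambda_0g_0x_0+\dots+\lambda_lg_lx_l)$$
whenever $\xi\in\prod_iP_i$, $g_0,\dots,g_l\in G$ and $\max_{n\le l}|\lambda_n|=1$.
\end{thm}
\begin{proof}
We may assume that $G=-G$ and $\id\in G$, and consider only $\lambda_n\ge0$. Choose $0<\delta<1$ so that $\|x-y\|\le4\delta$ implies $|f_\xi(x)-f_\xi(y)|\le\varep/3$ for all $\xi$. Let $G_0$ consist of a finite $\delta$-net in $G$ and the inverses of its elements. Fix a unit vector $e\in E$, and put
$$K=\{\rho\,h_1\cdots h_me:\ m\ge0,\ h_i\in G_0,\ 0\le\rho\le(1-\delta)^m\}.$$
This is a compact star-shaped subset of the unit ball $Y$ of $E$. For $h\in G_0$ we have $(1-\delta)hK\subseteq K$ and $(1-\delta)K\subseteq hK$. Hence $d(gK,K)\le2\delta$ for all $g\in G$.

By Lemma \ref{chains}(a), there is a word $s$ over $K$ whose chain is within $\delta$ of $\{\rho K:0\le\rho\le1\}$, and we may append $e$ to it. For $g\in G$ and $0\le\lambda\le1$, each member of $\ch(\lambda gs)$ is within $\delta$ of some $\lambda\rho\,gK$, and hence within $3\delta$ of $\lambda\rho K$. It follows that
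$$\lambda gs\preceq_{4\delta}s\qquad\text{and}\qquad gs\preceq^*_{4\delta}s.$$

Cover the values of the functions $f_\xi$ by finitely many disjoint intervals of length $\varep/3$. There are only countably many words with the same range as $s$, and they are all unit vectors. If $z_0$ is such a word, colour $((z_j),\xi)$ by the interval which contains $f_\xi(z_0)$. Give all other pairs one further colour. This colouring is Souslin measurable, so Theorem \ref{master} applies with $s_n=t_j=s$ and $\varep_j=4\delta$. We obtain $(x_n)$, $(P_i)$ and one of the intervals, $J$, such that each vector in the statement is within $4\delta$ of a unit vector $\widetilde z$ with $f_\xi(\widetilde z)\in J$ for all $\xi\in\prod_iP_i$. The interval $(J)_{\varep/3}$ is as required.
\end{proof}

Take for $E$ the quaternions $\mathbb H$ and for $G$ the multiplications by unit quaternions. Theorem \ref{c0} then shows that every bounded uniformly continuous function on the unit sphere of $c_0(\mathbb H)$ has arbitrarily small oscillation on the sphere of some infinite-dimensional quaternionic subspace.

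\begin{thebibliography}{99}

\bibitem{AC}
C.~Agostini and E.~Colla.
\newblock Ramsey monoids.
\newblock {\em Trans. Amer. Math. Soc.}; arXiv:2012.02506.

\bibitem{BK}
D.~Barto\v{s}ov\'a and A.~Kwiatkowska.
\newblock Gowers' {R}amsey theorem with multiple operations and dynamics of the homeomorphism group of the {L}elek fan.
\newblock {\em J. Combin. Theory Ser. A}, 150:108--136, 2017.

\bibitem{BLLM}
D.~Barto\v{s}ov\'a, J.~L\'opez-Abad, M.~Lupini, and B.~Mbombo.
\newblock The {R}amsey property for {B}anach spaces and {C}hoquet simplices.
\newblock {\em J. Eur. Math. Soc.}, 24:1353--1388, 2022.

\bibitem{BRHK}
T.~Bice, N.~de~Rancourt, J.~Hubi\v{c}ka, and M.~Kone\v{c}n\'y.
\newblock Big {R}amsey degrees in the metric setting.
\newblock In {\em Proceedings of EUROCOMB'23}, 2023.

\bibitem{C}
T.~J. Carlson.
\newblock Some unifying principles in {R}amsey theory.
\newblock {\em Discrete Math.}, 68:117--169, 1988.

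\bibitem{CHS}
T.~J. Carlson, N.~Hindman, and D.~Strauss.
\newblock An infinitary extension of the {G}raham-{R}othschild parameter sets theorem.
\newblock {\em Trans. Amer. Math. Soc.}, 358:3239--3262, 2006.

\bibitem{R}
N.~de~Rancourt.
\newblock Ramsey theory without pigeonhole principle and the adversarial {R}amsey principle.
\newblock {\em Trans. Amer. Math. Soc.}, 373:5025--5056, 2020.

\bibitem{GW}
E.~Glasner and B.~Weiss.
\newblock The universal minimal system for the group of homeomorphisms of the {C}antor set.
\newblock {\em Fund. Math.}, 176:277--289, 2003.

\bibitem{G}
W.~T. Gowers.
\newblock Lipschitz functions on classical spaces.
\newblock {\em European J. Combin.}, 13:141--151, 1992.

\bibitem{H}
N.~Hindman.
\newblock Finite sums from sequences within cells of a partition of {$N$}.
\newblock {\em J. Combin. Theory Ser. A}, 17:1--11, 1974.

\bibitem{HS}
N.~Hindman and D.~Strauss.
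\newblock {\em Algebra in the {S}tone-\v{C}ech compactification}.
\newblock De Gruyter, Berlin, second edition, 2012.

\bibitem{JK}
J.~K. Kawach.
\newblock An infinite-dimensional version of {G}owers' $\mathrm{FIN}_{\pm k}$ theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 148, 2020.

\bibitem{JK2}
J.~K. Kawach.
\newblock Parametrized {R}amsey theory of infinite block sequences of vectors.
\newblock arXiv:2006.06496, 2020.

\bibitem{L}
M.~Lupini.
\newblock Gowers' {R}amsey theorem for generalized tetris operations.
\newblock {\em J. Combin. Theory Ser. A}, 149:101--114, 2017.

\bibitem{M}
K.~R. Milliken.
\newblock Ramsey's theorem with sums or unions.
\newblock {\em J. Combin. Theory Ser. A}, 18:276--290, 1975.

\bibitem{S}
S.~Solecki.
\newblock Monoid actions and ultrafilter methods in {R}amsey theory.
\newblock {\em Forum Math. Sigma}, 7:e2, 2019.

\bibitem{T}
S.~Todorcevic.
\newblock {\em Introduction to {R}amsey spaces}, volume 174 of {\em Annals of Mathematics Studies}.
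\newblock Princeton University Press, Princeton, NJ, 2010.

\bibitem{U}
V.~Uspenskij.
\newblock On universal minimal compact {$G$}-spaces.
\newblock {\em Topology Proc.}, 25:301--308, 2000.

\bibitem{Zheng}
Y.~Y. Zheng.
\newblock {\em Parametrizing topological Ramsey spaces}.
\newblock PhD thesis, University of Toronto, 2018.

\end{thebibliography}

\end{document}
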